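# Learning Ising models with independent failures: a proof with one potential function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goel, Kane and Klivans showed that an Ising model of bounded width on $n$ spins can be learned from $O(\log n)$ samples in time $\widetilde O(n^2)$, even when the entries of each sample are independently erased or flipped. We give a short self-contained proof. An exponential potential that never falls below 1 shrinks in expectation whenever the current estimate is inaccurate, and Markov's inequality finishes the argument. The proof needs no loss function, strong convexity lemma, regret bound or Azuma inequality. It covers erasures, flips and external fields at once. We also treat unknown and unequal erasure rates, a case they left open.

## 1. Background

Let $n\ge2$. An Ising model is a distribution on $\{\pm1\}^n$ of the form

$$\mu(z)\propto\exp\Big(\sum_{i<j}A_{ij}z_iz_j+\sum_i\theta_iz_i\Big),$$

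where $A$ is symmetric with zero diagonal. We assume a known bound $\lambda$ on its width: $\sum_j|A_{ij}|+|\theta_i|\le\lambda$ for all $i$. For $Z\sim\mu$, the definition and the identity $1-\tanh^2=\cosh^{-2}$ give

$$\mathbb E[Z_i\mid Z_{-i}]=\tanh\Big(\theta_i+\sum_jA_{ij}Z_j\Big),\qquad \operatorname{Var}(Z_i\mid Z_{-i})\ge\frac1{\cosh^2\lambda},\tag{1}$$

where $Z_{-i}$ denotes the other spins. We use nothing else about $\mu$.

The learner sees a corrupted copy $X$ of $Z$. Each coordinate $j$ is independently *erased* (set to $0$) with probability $p_j<1$ or, in a second model, *flipped* with probability $p_j\ne\frac12$. Put

$$K=\max_j\frac1{1-p_j}\ \text{ for erasures},\qquad K=\max_j\frac1{|1-2p_j|}\ \text{ for flips}.$$

**The known theorem.** Goel, Kane and Klivans [GKK, Theorems 1 and 3–5] estimate every $A_{ij}$ to within $\varepsilon$, with probability $1-\delta$, when the rates $p_j$ are known. Their analysis uses

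$$T=O\big(K^4\lambda^2(1+\lambda)^2e^{(2K+6)\lambda}\varepsilon^{-4}\log(n/\delta)\big)\tag{2}$$

samples and $O(n^2T)$ time. They abbreviate (2) as $\lambda^4e^{C\lambda}\varepsilon^{-4}\log(n/\delta)$; see Section 5. They also handle a single unknown erasure rate common to all coordinates, using $\widetilde O(T/\delta^2)$ samples. An earlier algorithm for erasures [HKM] has sample complexity doubly exponential in the degree.

**The known proofs.** The proof in [GKK] is the only one I know. It has four parts:

1. The true parameters minimize the interaction screening loss of [VMLC].
2. This loss is restricted strongly convex, by an argument that imports a lemma from [VMLC].
3. After the problem is moved to a simplex, a relative-entropy regret bound and the Azuma–Hoeffding inequality show that a stochastic algorithm nearly minimizes the loss.
4. A gradient estimator is built and analyzed for each noise model.

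An appendix repeats much of this for external fields.

The proofs for *uncorrupted* data also have several layers. Klivans and Meka [KM] combine the Hedge regret bound, Azuma–Hoeffding, a validation sample and a lemma inverting the sigmoid. The analyses in [WSD, VML, JSVLM] each combine a curvature bound, a concentration bound and a convergence theorem for an optimizer.

## 2. Statement and what is new

Let $K\ge1$. Call a random vector $Y\in[-K,K]^n$ a **$K$-reading** of $Z$ if, given $Z$, its coordinates are independent and $\mathbb E[Y_j\mid Z]=Z_j$. Both noise models supply one: take $Y_j=X_j/(1-p_j)$ for erasures and $Y_j=X_j/(1-2p_j)$ for flips.

Throughout, $0<\delta<1$ and $0<\varepsilon\le\lambda$. (For larger $\varepsilon$ the zero matrix is accurate enough.) Set

$$T_0(K)=16K^4\lambda^2e^{(2K+6)\lambda}\varepsilon^{-4}\ln(2n^2/\delta).$$

**Theorem 1.** *Let $T\ge T_0(K)$. Suppose that for each $t\le T$, conditionally on the past, $Z^t$ has law $\mu$ and $Y^t$ is a $K$-reading of $Z^t$. From $Y^1,\dots,Y^T$ and $\lambda,K,\varepsilon$, one can compute in $O(n^2T)$ operations a matrix $\widehat A$ such that, with probability at least $1-\delta$,*

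$$\max_{i\ne j}|\widehat A_{ij}-A_{ij}|\le\varepsilon.$$

Independent samples are the main case. In general, "the past" means $\mathcal F_{t-1}$, for any filtration to which $(Z^t,Y^t)$ is adapted. Arithmetic operations and exponentials have unit cost.

If every nonzero $|A_{ij}|$ is at least $\beta$, then taking $\varepsilon=\beta/3$ and thresholding $|\widehat A_{ij}|$ at $\beta/2$ recovers the graph. Thus Theorem 1 gives the theorem of [GKK] for both noise models and with external fields, and it removes the factor $(1+\lambda)^2$ from (2).

The main contribution is the proof. The route in [GKK] runs from regret to excess loss to parameter error. Here a single inequality, (7) below, ties the parameter error directly to the drift of one potential, and this replaces parts 1–3 above. One polynomial replaces both estimators of part 4. A second contribution is Theorem 2, on unknown and unequal erasure rates.

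Several ingredients are inherited:

- The update direction is the interaction screening gradient of [VMLC], up to sign.
- The idea of debiasing it factor by factor and feeding it to a multiplicative update is from [GKK].
- Correlating the update with the parameter error, and isolating one coefficient by conditioning on the other spins, both appear in [KM].
- The update rule is exponentiated gradient [KW].
- Bounding the expectation of an exponential potential and applying Markov's inequality is a device used for matrix games in [GK]. See [LNNEN] for a related treatment of mirror descent.

## 3. Proof of Theorem 1

We learn each row of $A$ separately, from the same samples. Number the spins $0,\dots,n-1$ so that the row to be learned is row $0$. Add a constant coordinate $Z_n=Y_n=1$, let all dot products run over the indices $1,\dots,n$, and put

$$a=(A_{01},\dots,A_{0,n-1},\theta_0),\qquad \operatorname{err}(v)=\max_{1\le j<n}|v_j-a_j|.$$

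Then $\|a\|_1\le\lambda$ and $\mathbb E[Z_0\mid Z_{-0}]=\tanh(a\cdot Z)$.

The natural residual of a guess $v\in\mathbb R^n$ is $Z_0-\tanh(v\cdot Z)$. We clear its denominator and define, for $1\le j\le n$,

$$g_j(v,Z)=\big(Z_0\cosh(v\cdot Z)-\sinh(v\cdot Z)\big)Z_j=Z_0Z_j\prod_{k=1}^ne^{-Z_0v_kZ_k}.\tag{3}$$

Step 1 uses the first form and Step 2 uses the second.

### Step 1. On average, $g$ points towards $a$

Let $D=(a-v)\cdot Z$. Averaging the bracket in (3) over $Z_0$ gives

$$\tanh(a\cdot Z)\cosh(v\cdot Z)-\sinh(v\cdot Z)=\frac{\sinh D}{\cosh(a\cdot Z)}.$$

For $1\le j<n$, (1) gives $\mathbb E D^2\ge\mathbb E\operatorname{Var}(D\mid Z_{-j})\ge(a_j-v_j)^2/\cosh^2\lambda$. Since $D\sinh D\ge D^2$,

$$(a-v)\cdot\mathbb E\,g(v,Z)=\mathbb E\,\frac{D\sinh D}{\cosh(a\cdot Z)}\ \ge\ \frac{\mathbb ED^2}{\cosh\lambda}\ \ge\ \frac{\operatorname{err}(v)^2}{\cosh^3\lambda}.\tag{4}$$

### Step 2. A reading gives an unbiased estimate of $g$

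Write $g_j$ as a multilinear polynomial:

$$G_j(v,y)=\sum_{\sigma=\pm1}\frac{y_0+\sigma}{2}\,(y_j\cosh v_j-\sigma\sinh v_j)\prod_{\substack{1\le k\le n\\k\ne j}}(\cosh v_k-\sigma y_k\sinh v_k).$$

Indeed, at $y=Z$ only the term $\sigma=Z_0$ survives, and its factors are $Z_0$, $Z_je^{-Z_0v_jZ_j}$ and $e^{-Z_0v_kZ_k}$. So $G(v,Z)=g(v,Z)$. Each summand is a product of affine functions of distinct coordinates. Hence, for a $K$-reading $Y$,

$$\mathbb E[G(v,Y)\mid Z]=G(v,Z)=g(v,Z).\tag{5}$$

To bound $G_j(v,Y)$, note that $\sum_\sigma|Y_0+\sigma|/2=\max(1,|Y_0|)\le K$. The factor indexed by $j$ has absolute value at most $Ke^{|v_j|}$. The factor indexed by $k$ has absolute value at most $\cosh v_k+K\sinh|v_k|\le e^{K|v_k|}$, by comparing power series. Therefore

$$\|G(v,Y)\|_\infty\le B:=K^2e^{K\lambda}\qquad\text{whenever }\|v\|_1\le\lambda.\tag{6}$$

### Step 3. The algorithm and its potential

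Let $U=\{\pm\lambda e_1,\dots,\pm\lambda e_n\}$ be the vertex set of the $\ell_1$ ball of radius $\lambda$. Put

$$\gamma=\frac{\varepsilon^2}{4\lambda B\cosh^3\lambda},\qquad\eta=\frac{\gamma}{2\lambda B}.$$

Since $\varepsilon\le\lambda\le B$, we have $\gamma\le1$.

> **Algorithm.** Start with $s^0=0\in\mathbb R^n$. For $t=1,\dots,T$, let $\pi_t$ be the distribution on $U$ with $\pi_t(u)\propto e^{u\cdot s^{t-1}}$, and set
> $$v^t=\sum_{u\in U}\pi_t(u)\,u,\qquad s^t=s^{t-1}+\eta\,G(v^t,Y^t).$$
> Output $\bar v=\frac1T\sum_tv^t$, and set $\widehat A_{0j}=\bar v_j$ for $1\le j<n$.

Prefix and suffix products give all coordinates of $G$ in $O(n)$ operations. So one row costs $O(nT)$, and all rows cost $O(n^2T)$.

Consider the potential

$$W_t=\sum_{u\in U}e^{(u-a)\cdot s^t}.$$

We have $W_0=2n$. Also $W_t\ge1$ always, because $\max_{u\in U}u\cdot s=\lambda\|s\|_\infty\ge a\cdot s$ for every $s$.

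By (6), the numbers $x_u=\eta\,(u-a)\cdot G(v^t,Y^t)$ satisfy $|x_u|\le2\lambda B\eta=\gamma$. Since $e^x\le1+x+x^2$ on $[-1,1]$,

$$\frac{W_t}{W_{t-1}}=\sum_{u\in U}\pi_t(u)e^{x_u}\le1-\eta\,(a-v^t)\cdot G(v^t,Y^t)+\gamma^2.$$

Take expectations given the past, which determines $v^t$. Using (5), (4), the equality $\eta/\cosh^3\lambda=2\gamma^2/\varepsilon^2$ and the bound $1-x\le e^{-x}$, we get

$$\mathbb E[W_t\mid\mathcal F_{t-1}]\le W_{t-1}e^{-\rho_t},\qquad\text{where }\ \rho_t=\gamma^2\Big(\frac{2\operatorname{err}(v^t)^2}{\varepsilon^2}-1\Big).\tag{7}$$

The past also determines $\rho_t$. So $W_T\ge1$ and induction on (7) give

$$\mathbb E\,e^{\rho_1+\dots+\rho_T}\le\mathbb E\big[W_Te^{\rho_1+\dots+\rho_T}\big]\le2n.$$

If $\operatorname{err}(\bar v)>\varepsilon$, then $\sum_t\operatorname{err}(v^t)^2>T\varepsilon^2$ by convexity of $\operatorname{err}^2$, and so $\sum_t\rho_t>\gamma^2T$. By Markov's inequality,

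$$\Pr[\operatorname{err}(\bar v)>\varepsilon]\le2ne^{-\gamma^2T}\le\delta/n.$$

The last step uses $T\ge T_0(K)$ and $\cosh\lambda\le e^\lambda$. A union bound over the $n$ rows completes the proof. $\qquad\blacksquare$

## 4. Unknown erasure rates

This section is not needed for Theorem 1. It strengthens the extension in [GKK, Section 5] and answers the question in [GKK, Section 6] about distinct unknown rates. The idea is that once we condition on the *number* of erasures in each coordinate, the probability of the next erasure is known exactly.

**Theorem 2.** *Suppose coordinate $j$ is erased with an unknown probability $p_j<1$. Let $K_*=\max_j1/(1-p_j)$ and $c=1/(1+\lambda)$. There is an algorithm that takes only $\lambda$, $\varepsilon$ and $2T$ independent corrupted samples, and uses $O(n^2T)$ operations. If $T\ge T_0(K_*+3c)$, it estimates every $A_{ij}$ to within $\varepsilon$ with probability at least $1-2\delta$.*

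Since $T_0(K_*+3c)\le4^4e^6\,T_0(K_*)$, not knowing the rates costs only an absolute constant factor.

*Proof.* For $t\le T$, let $q_{tj}$ be the fraction of the samples $X^t,\dots,X^{2T}$ in which coordinate $j$ is present. Give up if some $q_{tj}$ is zero. Otherwise run the algorithm of Theorem 1 with

$$Y^t_j=X^t_j/q_{tj},\qquad K=2c+\max_j1/q_{1j}.$$

*The readings are exactly unbiased.* Let $\mathcal F_t$ be generated by all the $q_{1j}$ and by the pairs $(Z^r,X^r)$ with $r\le t$. Then $\mathcal F_0$ determines $K$, and $\mathcal F_{t-1}$ determines every $q_{tj}$.

Given $\mathcal F_{t-1}$, the vector $Z^t$ has law $\mu$. The remaining erasures of coordinate $j$ occupy a uniformly random subset of $\{t,\dots,2T\}$ of known size. These subsets are independent of each other and of $Z^t$. So the coordinates of sample $t$ are present independently, with probabilities exactly $q_{tj}$. Thus $Y^t$ is a $K$-reading of $Z^t$, provided that $q_{tj}\ge1/K$ for all $j$.

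For the analysis only, replace $Y^t$ by $Z^t$ at any step where this proviso fails. Apply Theorem 1 conditionally on $\mathcal F_0$. Whenever $K\le K_*+3c$, the modified run errs with probability at most $\delta$. It remains to show that, with probability at least $1-\delta$,

$$\max_{t\le T,\;j}\,1/q_{tj}\ \le\ K\ \le\ K_*+3c,\tag{8}$$

since the real and modified runs then coincide.

*The readings are bounded.* Put $q_j=1-p_j$ and $d=c/(2K_*^2)$. Suppose $|q_{tj}-q_j|\le d$ for all $t$ and $j$. Then $q_{tj}\ge q_j/2$, so $|1/q_{tj}-1/q_j|\le2dK_*^2=c$, which implies (8).

Hoeffding's inequality says that an average of $m$ independent Bernoulli variables differs from its mean by more than $d$ with probability at most $2e^{-2d^2m}$. Each $q_{tj}$ averages more than $T$ such variables. So (8) fails with probability at most $2nTe^{-2d^2T}$.

Finally, let $L=\ln(2n^2/\delta)\ge2$. From $\varepsilon\le\lambda$, $e^{2K_*\lambda}\ge(K_*\lambda)^2$ and $e^{6\lambda}\ge(1+\lambda)^3$, we get $T\ge T_0(K_*)\ge2L/d^3$. Hence $d^2T\ge L$, and also $d^2T=(d^3T)^{2/3}T^{1/3}\ge2T^{1/3}\ge\ln T$. Therefore $2nTe^{-2d^2T}\le2ne^{-L}\le\delta$. $\qquad\blacksquare$

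## 5. Two remarks on the comparison with [GKK]

**The factor $\lambda^4$.** For $\lambda$ bounded below by a positive constant, $T_0(K)\le\lambda^4e^{C\lambda}\varepsilon^{-4}\log(n/\delta)$, where $C$ depends only on $K$ and that constant. This is the form stated in [GKK].

That form cannot hold literally as $\lambda\to0$. Take two spins with coupling $0$ or $\lambda$, and let $\varepsilon=\lambda/3$. A bounded number of samples would then have to distinguish two laws at total variation distance $\frac12\tanh\lambda\to0$. The bound their analysis gives for all $\lambda$ is (2), and Theorem 1 implies it for all $\lambda$.

**The algorithm.** Ours is a variant of theirs. It uses the exponential update in place of a linearized one, and $G$ in place of their two estimators. Using $G$ also repairs a slip in the arXiv version of [GKK]: at $v=0$, coordinate $j$ of the printed flip estimator has mean $1-2p_j$ times the intended value.
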